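\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,9in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\one}{\mathbf 1}

\title{Stability and steady-state mean-field limits for random-access networks with arbitrary interference graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study CSMA networks with infinite buffers in the many-sources regime of Cecchi, Borst, van Leeuwaarden and Whiting. Those authors showed that the mean-field fixed point describes the steady state when the interference graph is complete, and left general graphs as an open problem. We solve this problem. For every graph, existence of the fixed point implies that the network with $N$ nodes is positive recurrent for large $N$, and that the mean-field and steady-state limits commute. The stationary buffer content is geometric up to an error of order $1/N$ in an exponentially weighted total variation norm, and this order is optimal. The same error bound holds for each moment of the scaled delay. Conversely, large networks are transient when the load lies outside the closure of the region where the fixed point exists. We also determine the long-time limit of the mean-field equation for every load and every initial distribution. The proofs rest on a weighted relative entropy, smoothed so that it is also a Lyapunov function for the finite network.
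\end{abstract}

\section{Introduction}

\subsection{Background and related work}

Under the CSMA protocol a node waits for a random back-off time before each transmission, and it pauses this timer while an interfering node is active. If all nodes are permanently backlogged, the set of active nodes has a product-form stationary law \cite{BKMS}. This structure is lost once buffers can empty, and even the stability region is then unknown in general.

Cecchi, Borst, van Leeuwaarden and Whiting \cite{CBLW} addressed this difficulty by grouping the nodes into classes and letting the class sizes grow. For any interference graph they derived a differential equation for the buffer occupancies over finite horizons, and they identified its fixed point. Their steady-state theory (global stability, positive recurrence, interchange of limits and delay asymptotics) requires a complete graph. It uses an invariance property of the equation and an equivalence with a polling system, and neither extends to other graphs. They supported the general case by numerical experiments and posed its proof as an open problem.

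Two other works are close to this question. Bordenave, McDonald and Proutiere \cite{BMP} found the asymptotic stability region of slotted Aloha and CSMA when all users share one channel. They name interference graphs as an important remaining case, for which they had only a preliminary analysis. Allmeier and Gast \cite{AG} proved a steady-state bias of order $1/N$, together with a correction term, for two-timescale mean-field models, and they illustrated it on the model of \cite{CBLW}. Their theorem needs a compact finite-dimensional state space, and hence finite buffers. It also takes global exponential stability of the limiting equation as a hypothesis.

Several of our tools have a history. Relative entropy serves as a Lyapunov function for other mean-field systems in \cite{AFRT,Tibi,BDFR}. Convexity of the logarithm of the CSMA partition function is exploited in \cite{JW,VJLB}. Our smoothing of the entropy is a Moreau envelope \cite{Moreau}, and a related regularization is used for convergence rates in mean-field control in \cite{DDJ}. We remove the fast variable by the classical perturbed test function method \cite{Kushner}, as is also done in \cite{AG}. Equilibria in which only part of the network saturates are considered in \cite{KZ,CVS}.

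\subsection{Key contributions and paper organization}

We prove the steady-state theorems of \cite{CBLW} for arbitrary graphs, assuming only that the fixed point exists, and we add error bounds of optimal order. We also prove a converse for stability and describe the behavior in overload.

The starting observation concerns the relative entropies of the classes with respect to their geometric equilibria. If these are weighted by the class sizes and the mean transmission times, their sum decreases along the mean-field equation on every graph. The main work is to transfer this fact to the finite network, with an error of order $1/N$ that is uniform over the unbounded state space.

Section~\ref{s:model} introduces the model and Section~\ref{s:results} states the results. Section~\ref{s:entropy} contains the entropy estimates. They are applied to the mean-field equation in Section~\ref{s:ode} and to the finite network in Section~\ref{s:finite}. Section~\ref{s:concl} lists what remains open, and the appendix treats two examples that show sharpness.

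\section{Model description}\label{s:model}

\noindent{\it Interference graph.}
Let $G$ be any graph on the set of classes $\CC=\{1,\dots,C\}$. Class $c$ has $N_c$ nodes, and $N=\sum_cN_c$. We assume throughout that $N_c\ge pN$ for a fixed $p>0$. Let $\Omega\subset\{0,1\}^C$ be the set of indicator vectors of independent sets of $G$. Let $\Omega_{-c}$ consist of those $\omega\in\Omega$ that vanish at $c$ and at all neighbors of $c$.

\medskip\noindent{\it Network dynamics.}
Fix $\lambda_c,\mu_c,\nu_c>0$, and put
\[
\rho_c=\lambda_c/\mu_c,\qquad \sigma_c=\nu_c/\mu_c,\qquad b_c(\omega)=\nu_c\one\{\omega\in\Omega_{-c}\}.
\]
A state is a pair $(q,\omega)\in\mathbb N_0^N\times\Omega$. Here $q_i$ counts the packets waiting at node $i$, and $\omega_c=1$ if a class-$c$ node is transmitting. For a node $i$ of class $c$ the transitions are
\[
\begin{array}{lll}
(q,\omega)\to(q+e_i,\omega)&\text{at rate }\lambda_c/N_c&\text{(arrival)},\\
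(q,\omega)\to(q-e_i,\omega+e_c)&\text{at rate }b_c(\omega)\one\{q_i>0\}/N_c&\text{(start of a transmission)}.
\end{array}
\]
In addition, $\omega\to\omega-e_c$ at rate $\mu_c\omega_c$. This Markov chain is irreducible, and its total jump rate is bounded uniformly in $N$. We write $L$ for its generator. Each buffer is served in order of arrival.

\medskip\noindent{\it Population description.}
Let $x_{c,n}$ be the fraction of class-$c$ nodes with $n$ waiting packets, and let $u_c=1-x_{c,0}$. Then $x=(x_c)_{c\in\CC}$ lies in the set $E^1$ of $C$-tuples of probability vectors on $\mathbb N_0$. The corresponding random process is $X^{(N)}(t)$. For a probability vector $y$ we define the tail sums and the fluxes
\[
T_ny=\sum_{k\ge n}y_k,\qquad J_{c,n}(y,s)=\lambda_cy_{n-1}-sy_n\qquad(n\ge1,\ s\ge 0),
\]
and we write $Ty=(T_ny)_{n\ge1}$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $\ell^2$.

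\medskip\noindent{\it The mean-field equation.}
For $u\in[0,1]^C$ put
\[
Z(u)=\sum_{\omega\in\Omega}\prod_c(\sigma_cu_c)^{\omega_c},\qquad \pi(\omega;u)=\frac1{Z(u)}\prod_c(\sigma_cu_c)^{\omega_c}.
\]
This is the stationary law of $\omega$ when $u$ is frozen. Let $\theta_c(u)$ and $s_c(u)$ be the means of $\omega_c$ and $b_c(\omega)$ under $\pi(\cdot;u)$. Both are smooth on $[0,1]^C$, and $\mu_c\theta_c(u)=u_cs_c(u)$. When $N_c/N\to p_c>0$, the limit of $X^{(N)}(Nt)$ obtained in \cite{CBLW} is the unique solution in $E^1$ of
\begin{equation}\label{ode}
p_c\frac{d}{dt}T_nx_c(t)=J_{c,n}\big(x_c(t),s_c(u(t))\big),\qquad c\in\CC,\ n\ge1 .
\end{equation}

\medskip\noindent{\it Activity factors.}
The function $\Lambda(r)=\log Z(e^{r_1},\dots,e^{r_C})$ has gradient $\theta(e^r)$. Its Hessian is the covariance matrix of $\omega$, which is positive definite because $\Omega$ contains $0$ and all unit vectors. Since $\Lambda\ge0$, the function $\Lambda(r)-\langle\rho,r\rangle$ has a unique minimizer $r^*$ on $(-\infty,0]^C$. Put $\xi_c=e^{r_c^*}$. The optimality conditions show that $\xi$ is the unique vector in $(0,1]^C$ with
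\begin{equation}\label{kkt}
\theta_c(\xi)\le\rho_c\ \text{ for all }c,\qquad \theta_c(\xi)=\rho_c\ \text{ whenever }\xi_c<1 .
\end{equation}
In particular $s_c(\xi)=\lambda_c/\xi_c$ if $\xi_c<1$. Define
\[
x^*_{c,n}=(1-\xi_c)\xi_c^n,\qquad \Delta(x)=\sup_{c,n}|x_{c,n}-x^*_{c,n}|.
\]
Thus $x^*_c=0$ if $\xi_c=1$.

We call the load \emph{subcritical} if $\xi_c<1$ for all $c$. This is exactly the condition of \cite[Theorem 3.2]{CBLW} for a fixed point of \eqref{ode} in $E^1$, and $x^*$ is then that fixed point. We call the load \emph{supercritical} if $\theta_c(\xi)<\rho_c$ for some $c$. The remaining loads are \emph{critical}. They form the boundary of the subcritical region $\theta((0,1)^C)$ in $(0,\infty)^C$.

The letters $K,\kappa,\delta$ denote positive constants that may change from line to line. They depend only on $G$, the rates, $p$ (or the $p_c$), and the weights $z,w$ chosen below.

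\section{Overview of the main results}\label{s:results}

All results hold for an arbitrary graph $G$. The first one gives the long-time limit of the mean-field equation.

\begin{theorem}\label{t:ode}
For every load and every $x(0)\in E^1$, the solution of \eqref{ode} satisfies $\Delta(x(t))\to0$ as $t\to\infty$. In particular, $x_c(t)\to x_c^*$ in total variation for each class with $\xi_c<1$.
\end{theorem}

\noindent
No moment condition is imposed on $x(0)$. In overload, the mass of the classes with $\xi_c=1$ escapes to infinity, while the other classes become geometric. This identifies the limit seen numerically in Scenario~2 of \cite[Section 6]{CBLW}.

The next result is a counterpart for the finite network. Let $M_c(t)$ be the total number of waiting class-$c$ packets.

\begin{theorem}\label{t:all}
For every load, every $N$ and every initial state, almost surely
\[
\limsup_{t\to\infty}\frac1t\int_0^t\Delta\big(X^{(N)}(\tau)\big)^2d\tau\le\frac KN,\qquad
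\limsup_{t\to\infty}\Big|\frac{M_c(t)}t-\mu_c\big(\rho_c-\theta_c(\xi)\big)\Big|\le\frac K{\sqrt N}.
\]
Hence, for a supercritical load, the network is transient for all large $N$.
\end{theorem}

Our main result treats subcritical loads. In steady state, let $X_*^{(N)}$ denote the population and $Q_c^{(N)}$ the buffer content of a class-$c$ node.

\begin{theorem}\label{t:main}
Let the load be subcritical, and let $z>1$ satisfy $z^2\max_c\xi_c<1$. There is an $N_0$ such that for all $N\ge N_0$ the network is positive recurrent and, for every $c$,
\begin{align}
\E\Big[\Big(\sum_{n\ge0}z^n\big|X^{(N)}_{*,c,n}-x^*_{c,n}\big|\Big)^2\Big]&\le\frac KN,\label{var}\\
\sum_{n\ge0}z^n\big|\PP\{Q_c^{(N)}=n\}-(1-\xi_c)\xi_c^n\big|&\le\frac KN.\label{bias}
\end{align}
\end{theorem}

\noindent
Theorems~\ref{t:ode} and~\ref{t:main} show that the limits $t\to\infty$ and $N\to\infty$ lead to $x^*$ in either order. Theorems~\ref{t:all} and~\ref{t:main} decide the stability of large networks for every non-critical load.

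Let $W_c^{(N)}$ and $S_c^{(N)}$ be the stationary waiting time and sojourn time of a class-$c$ packet.

\begin{theorem}\label{t:perf}
Under the assumptions of Theorem~\ref{t:main}, the following hold for $N\ge N_0$ and $j\ge1$.
\begin{enumerate}
\item[(i)] The stationary joint law of the buffer contents of $j$ distinct nodes, of classes $c_1,\dots,c_j$, is within $Kj^2/N$ of $x^*_{c_1}\otimes\dots\otimes x^*_{c_j}$ in total variation.
\item[(ii)] The $j$-th moments of $\lambda_cW_c^{(N)}/N_c$ and $\lambda_cS_c^{(N)}/N_c$ equal $j!\,(\xi_c/(1-\xi_c))^j+O(1/N)$, with a constant depending on $j$. Both variables converge in law to an exponential variable of rate $(1-\xi_c)/\xi_c$.
\end{enumerate}
\end{theorem}

\noindent
Theorems~\ref{t:main} and~\ref{t:perf} extend Theorems~3.3--3.5 of \cite{CBLW} to all graphs and make them quantitative. The rate in \eqref{bias} cannot be improved, and the restriction to large $N$ cannot be removed.

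\begin{proposition}\label{p:sharp}
\begin{enumerate}
\item[(i)] For $C=1$ and a subcritical load,
\[
\E Q^{(N)}=\frac\xi{1-\xi}+\frac{\rho^2}{N(1-\rho)(1-\xi)} .
\]
\item[(ii)] Let $G$ be the path on three vertices. For every $m\ge1$ there are rates with a subcritical load for which the network with $m$ nodes per class is not positive recurrent.
\end{enumerate}
\end{proposition}

\noindent
Part (ii) contrasts with complete graphs, where subcriticality gives positive recurrence for every $N$ \cite[Section 5.2]{CBLW}.

\section{Entropy estimates}\label{s:entropy}

We will show that the entropy of class $c$ grows at rate at most $(\lambda_c-s_cv_c)\log(v_c/\xi_c)$, where $v_c$ is close to $u_c$. This quantity can be positive for a single class. The first lemma controls its weighted sum over the classes.

\subsection{Monotonicity of the throughput map}

\begin{lemma}\label{l:mono}
There are $\kappa_0,K_0>0$ such that for all $u\in[0,1]^C$ and $v\in(0,1]^C$,
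\[
\sum_c\frac1{\mu_c}\big(\lambda_c-s_c(u)v_c\big)\log\frac{v_c}{\xi_c}\le-\kappa_0\|v-\xi\|^2+K_0\|u-v\|^2 .
\]
\end{lemma}

\begin{proof}
Put $r_c=\log(v_c/\xi_c)$. The left side equals
\[
\langle\rho-\theta(\xi),r\rangle-\langle\theta(v)-\theta(\xi),r\rangle+\sum_c\mu_c^{-1}\big(s_c(v)-s_c(u)\big)v_cr_c .
\]
The first term is nonpositive by \eqref{kkt}, because $r_c\le0$ when $\xi_c=1$. The Hessian of $\Lambda$ is positive everywhere, and at least $\kappa I$ on the unit ball around $r^*$. Integrating it along the segment from $r^*$ to $r^*+r$ gives
\[
\langle\theta(v)-\theta(\xi),r\rangle\ge\kappa\min\{\|r\|^2,\|r\|\}\ge\kappa\|v-\xi\|^2/\sqrt C,
\]
since $\|v-\xi\|\le\min\{\|r\|,\sqrt C\}$. Finally $|v_cr_c|\le|v_c-\xi_c|/\xi_c$, so the last sum is at most $K\|u-v\|\,\|v-\xi\|$. Young's inequality completes the proof.
\end{proof}

\subsection{Entropy production in one class}

In the next two lemmas we fix a class and omit its index. For $\eta>0$ let $P(a)=a-\eta\log(1+a/\eta)$, and for $\eta=0$ let $P(a)=a$. The case $\eta>0$ is needed only for Theorem~\ref{t:ode} with loads that are not subcritical.

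\begin{lemma}\label{l:prod}
Let $\eta\ge0$, and let $y$ be a probability vector for which the numbers $\gamma_n=\log\frac{y_n+\eta}{y_{n-1}+\eta}$, $n\ge1$, are well defined and bounded. Put
\[
v=1-P(y_0)\in(0,1],\qquad d=\sum_{n\ge1}y_{n-1}\big|e^{\gamma_n}/v-1\big| .
\]
Then for all $s\ge0$,
\begin{equation}\label{prod}
\sum_{n\ge1}\gamma_nJ_n(y,s)\le(\lambda-sv)\log v-\lambda d^2/4 .
\end{equation}
If $\eta=0$, then $\|y-x^*\|_\infty\le d+2|v-\xi|$. If $\eta>0$, then $\|y\|_\infty\le\eta+2d+2(1-v)$.
\end{lemma}

\begin{proof}
The function $P$ is convex, with $P(0)=0$ and $P'(a)=a/(a+\eta)$. Hence
\begin{align*}
y_{n-1}(e^{\gamma_n}-1)&=P'(y_{n-1})(y_n-y_{n-1})\le P(y_n)-P(y_{n-1}),\\
y_n(e^{-\gamma_n}-1)&=P'(y_n)(y_{n-1}-y_n)\le P(y_{n-1})-P(y_n).
\end{align*}
Write $u=1-y_0\le v$ and $t_n=e^{\gamma_n}/v$. Summing over $n\ge1$ gives
\[
\sum y_{n-1}t_n\le1,\qquad \sum y_ne^{-\gamma_n}\le u+1-v .
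\]
We have $\log t\le t-1-(\sqrt t-1)^2$ and $\sum y_{n-1}(\sqrt{t_n}+1)^2\le4$. So, by Cauchy--Schwarz,
\[
\sum y_{n-1}\gamma_n\le\log v-\sum y_{n-1}(\sqrt{t_n}-1)^2\le\log v-d^2/4 .
\]
Applying $\log t\le t-1$ to $t=ve^{-\gamma_n}$ gives
\[
-\sum y_n\gamma_n\le-u\log v+v(u+1-v)-u=-u\log v+(v-u)(1-v)\le-v\log v .
\]
These two bounds prove \eqref{prod}.

Let $\eta=0$ and $a_n=y_n-x_n^*$. Then $|a_0|=|v-\xi|$ and
\[
\sum|a_n-\xi a_{n-1}|=\sum|y_n-\xi y_{n-1}|\le d+|v-\xi| .
\]
Since $\xi\le1$, this bounds every $|a_n|$ as claimed.

Let $\eta>0$. Then
\[
\sum P'(y_{n-1})|y_n-y_{n-1}|=\sum y_{n-1}|e^{\gamma_n}-1|\le d+1-v .
\]
If $y_k>\eta$, follow the sequence from index $k$ until it first falls to $\eta$ or below. On this stretch $P'\ge1/2$, so $y_k-\eta\le2(d+1-v)$.
\end{proof}

\subsection{A smoothed entropy}

When the entropy is evaluated at an empirical measure, every occupied level contributes an error of order $1/N$ to its drift, and up to $N$ levels can be occupied. We avoid this by smoothing in the tail sums. These coordinates are suitable because a jump changes only one of them, and because the birth--death flow contracts their $\ell^2$ distance whatever the service rate.

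Fix $\zeta\in(0,1)$ and $A>0$. For a probability vector $x$ with finite mean $m(x)$ define
\[
F(x)=\min_y\Big\{H(y)+\frac A2\|Tx-Ty\|^2\Big\},\qquad H(y)=\sum_{n\ge0}y_n\log\frac{y_n}{(1-\zeta)\zeta^n},
\]
where $y$ ranges over probability vectors. Taking $y=x$ shows that
\begin{equation}\label{Fupper}
0\le F(x)\le-\log(1-\zeta)-m(x)\log\zeta .
\end{equation}

\begin{lemma}\label{l:env}
The minimum is attained at a unique $y=y(x)$, and Lemma~\ref{l:prod} applies to $y$ with $\eta=0$. Let $v=v(x)=1-y_0$ and $d$ be as in that lemma, and put $g=A(Tx-Ty)$. For all $x'$ with finite mean and all $s\ge0$:
\begin{enumerate}
\item[(a)] $\|g\|_\infty\le A$, \ $v\ge\zeta e^{-A}$, \ and $|v(x')-v(x)|\le\|Tx'-Tx\|$;
\item[(b)] $F(x')-F(x)\le\langle g,Tx'-Tx\rangle+\frac A2\|Tx'-Tx\|^2$;
\item[(c)] $\langle g,J(x,s)\rangle\le(\lambda-sv)\log(v/\zeta)-\frac\lambda4d^2-\frac{A\lambda}2\|x-y\|^2$.
\end{enumerate}
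\end{lemma}

\begin{proof}
The relative entropy $H$ is strictly convex and has compact sublevel sets in $\ell^1$. The penalty is convex and lower semicontinuous. So a unique minimizer $y$ exists. Its mean is finite, because $H(y)<\infty$ and the geometric law has an exponential moment.

Moving a small mass $t$ to an empty level from an occupied adjacent level would change the objective by $t\log t+O(t)<0$. Hence all $y_n$ are positive. Moving mass between levels $n-1$ and $n$ changes only $T_ny$, and gives the first-order condition
\begin{equation}\label{foc}
g_n=\log\frac{y_n}{\zeta y_{n-1}}=\gamma_n-\log\zeta .
\end{equation}
Clearly $|g_n|\le A$. So $\gamma$ is bounded, and $v=\zeta\sum y_{n-1}e^{g_n}\ge\zeta e^{-A}$.

Let $y',g'$ correspond to $x'$. By \eqref{foc} and Fubini's theorem,
\[
\langle g-g',Ty-Ty'\rangle=\sum_{n\ge0}(y_n-y'_n)\log(y_n/y'_n)\ge0 .
\]
This says that $\|Ty-Ty'\|^2\le\langle Tx-Tx',Ty-Ty'\rangle$. As $v=T_1y$, part (a) follows. Part (b) follows by using $y$ as a competitor in the definition of $F(x')$.

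For (c), write $J(x,s)=J(y,s)+J(x-y,s)$. By \eqref{foc}, \eqref{prod} and $\sum_nJ_n(y,s)=\lambda-sv$,
\[
\langle g,J(y,s)\rangle\le(\lambda-sv)\log(v/\zeta)-\lambda d^2/4 .
\]
Put $D_n=T_nx-T_ny$ and $D_0=0$, so that $x_n-y_n=D_n-D_{n+1}$. Then
\[
\langle g,J(x-y,s)\rangle=A\sum_{n\ge1}D_n\big(\lambda D_{n-1}+sD_{n+1}-(\lambda+s)D_n\big)=-\frac{A(\lambda+s)}2\|x-y\|^2 .\qedhere
\]
\end{proof}

\subsection{Combining the classes}

From now on $A$ is fixed so that $A\rho_c/2\ge2K_0+1$ for all $c$.

\begin{corollary}\label{c:sum}
Let $x\in E^1$. Suppose that $v_c\in(0,1]$ and $d_c,r_c,\varepsilon\ge0$ satisfy, for every $c$,
\[
|u_c-v_c|\le r_c+\varepsilon,\qquad\|x_c-x_c^*\|_\infty\le r_c+2d_c+2|v_c-\xi_c|+\varepsilon .
\]
Then
\[
\sum_c\frac1{\mu_c}\Big[\big(\lambda_c-s_c(u)v_c\big)\log\frac{v_c}{\xi_c}-\frac{\lambda_c}4d_c^2-\frac{A\lambda_c}2r_c^2\Big]\le-\kappa\Delta(x)^2+K\varepsilon^2 .
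\]
\end{corollary}

\begin{proof}
By Lemma~\ref{l:mono}, the first hypothesis and the choice of $A$, the left side is at most
\[
-\kappa_0\|v-\xi\|^2-\sum_c(\rho_cd_c^2/4+r_c^2)+2CK_0\varepsilon^2 .
\]
Now use the second hypothesis.
\end{proof}

We also need to control tails. Fix $w>1$ such that $w\xi_c<1$ whenever $\xi_c<1$, and put
\[
R(y)=\sum_{n\ge0}w^ny_n=1+(w-1)\sum_{n\ge1}w^{n-1}T_ny .
\]
Let $\xi_c<1$, $x\in E^1$ and $R(y)<\infty$. Then
\begin{equation}\label{exp}
\begin{aligned}
(w-1)\sum_{n\ge1}w^{n-1}J_{c,n}(y,s_c(u))&\le(w-1)\Big(\lambda_c-\frac{s_c(u)}w\Big)R(y)+\nu_c\\
&\le\big(-\delta+K\Delta(x)^2\big)R(y)+K .
\end{aligned}
\end{equation}
The second step uses $s_c(\xi)/w>\lambda_c$, the bound $|s_c(u)-s_c(\xi)|\le K\Delta(x)$, and Young's inequality.

\section{Global stability of $x^*$}\label{s:ode}

In this section we prove Theorem~\ref{t:ode}. Let $\mathcal U=\{c:\xi_c<1\}$ and $\mathcal S=\CC\setminus\mathcal U$. Fix a small $\eta>0$, and put $\varepsilon=\eta\log(1+1/\eta)\ge\eta$. No constant below depends on $\eta$. We abbreviate $\Delta=\Delta(x(t))$.

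\medskip\noindent{\it Step 1: a Lyapunov function.}
Given the function $s_c(u(t))$, equation \eqref{ode} for class $c$ is the linear forward equation of a birth--death process with bounded rates. For $c\in\mathcal U$, let $x'_c(t)$ solve this same linear equation from a finitely supported law within $\ell^1$ distance $\eta$ of $x_c(0)$. Then $\|x'_c(t)-x_c(t)\|_1\le\eta$ for all $t$. Moreover, $x'_c$ is continuously differentiable in the norm $\sum_n w^n|\cdot|$.

Let $F_c$ be the function $F$ with $\zeta=\xi_c$. By Lemma~\ref{l:env}(a,b), the map $t\mapsto F_c(x'_c(t))$ is locally Lipschitz. Its derivative is almost everywhere at most $p_c^{-1}\langle g,J_c(x'_c,s_c(u))\rangle$, with $g$ evaluated at $x'_c$.

For $c\in\mathcal S$ we use instead
\[
H_\eta(y)=\sum_{n\ge0}\varphi(y_n),\qquad\varphi(a)=(a+\eta)\log(1+a/\eta)-a\ge0 .
\]
On $[0,1]$ we have $a\log(1/\eta)-2\le\varphi(a)\le a\log(1+a/\eta)$, so
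\begin{equation}\label{floor}
\|y\|_\infty\log(1/\eta)-2\le H_\eta(y)\le\log(1+\|y\|_\infty/\eta).
\end{equation}
The derivative $\varphi'(a)=\log(1+a/\eta)$ is bounded and Lipschitz on $[0,1]$. Summation by parts therefore shows that $p_c\frac d{dt}H_\eta(x_c)$ is the left side of \eqref{prod} with $y=x_c$ and $s=s_c(u)$.

Define
\[
\mathcal F(t)=\sum_{c\in\mathcal U}\frac{p_c}{\mu_c}F_c(x'_c(t))+\sum_{c\in\mathcal S}\frac{p_c}{\mu_c}H_\eta(x_c(t)).
\]
For $c\in\mathcal U$, take $v_c,d_c$ from Lemma~\ref{l:env} applied to $x'_c$, and let $r_c=\|x'_c-y(x'_c)\|$. For $c\in\mathcal S$, take $v_c,d_c$ from Lemma~\ref{l:prod} applied to $x_c$, and let $r_c=0$. In the latter case $0\le v_c-u_c\le\varepsilon$. The sup-norm bounds of Lemma~\ref{l:prod} give the remaining hypothesis of Corollary~\ref{c:sum}. Together with Lemma~\ref{l:env}(c) and \eqref{prod}, the corollary yields
\begin{equation}\label{dF}
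\dot{\mathcal F}\le-\kappa\Delta^2+K\varepsilon^2\qquad\text{a.e.}
\end{equation}

\medskip\noindent{\it Step 2: control of the tails.}
Let $\mathcal R(t)=\sum_{c\in\mathcal U}R(x'_c(t))$. By \eqref{exp},
\[
\dot{\mathcal R}\le(-\delta+K_1\Delta^2)\mathcal R+K_1
\]
for some constant $K_1$. Put $R_0=2K_1/\delta$ and $B=(K_1+1)/\kappa$, and let $\mathcal V=B\mathcal F+\log^+(\mathcal R/R_0)\ge0$. Then, for some constant $K_2$,
\[
\dot{\mathcal V}\le-\Delta^2-\tfrac\delta2\one\{\mathcal R>R_0\}+K_2\varepsilon^2\qquad\text{a.e.}
\]
For small $\eta$ it follows that $\dot{\mathcal V}\le-K_2\varepsilon^2$ a.e.\ outside the closed set of times
\[
\mathcal T=\{t:\mathcal R(t)\le R_0,\ \Delta(x(t))^2\le2K_2\varepsilon^2\}.
\]
Since $\mathcal V\ge0$, the set $\mathcal T$ is nonempty. After its first element, $\mathcal V$ never exceeds $\sup_{\mathcal T}\mathcal V=B\sup_{\mathcal T}\mathcal F$. Hence
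\begin{equation}\label{limF}
\limsup_{t\to\infty}\mathcal F(t)\le\sup_{t\in\mathcal T}\mathcal F(t).
\end{equation}
For $t\in\mathcal T$ and $c\in\mathcal U$ we have
\[
|T_nx'_c-T_nx^*_c|\le\min\{Kn\varepsilon,\ R_0w^{-n}+\xi_c^n\}.
\]
Using $x_c^*$ as a competitor in $F_c$, and dominated convergence, we get
\begin{equation}\label{small}
\sup_{t\in\mathcal T}F_c(x'_c(t))\le\frac A2\sup_{t\in\mathcal T}\|Tx'_c(t)-Tx_c^*\|^2\longrightarrow0\qquad(\eta\to0).
\end{equation}

\medskip\noindent{\it Step 3: the classes in $\mathcal S$.}
For $t\in\mathcal T$ and $c\in\mathcal S$, \eqref{floor} gives $H_\eta(x_c)\le\log(1+K\varepsilon/\eta)=O(\log\log(1/\eta))$. By \eqref{limF}, \eqref{small} and the lower bound in \eqref{floor},
\[
\limsup_{t\to\infty}\|x_c(t)\|_\infty\le K\frac{\log\log(1/\eta)}{\log(1/\eta)} .
\]
Letting $\eta\to0$ shows that $\|x_c(t)\|_\infty\to0$ for $c\in\mathcal S$.

\medskip\noindent{\it Step 4: the classes in $\mathcal U$.}
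Fix $\eta$ again. By Step 3 there is a time after which $\|x_c(t)\|_\infty\le\eta$ for all $c\in\mathcal S$. Repeat Steps 1 and 2 from that time on, with the terms $c\in\mathcal S$ removed from $\mathcal F$. For these classes take $v_c=1$ and $d_c=r_c=0$. The hypotheses of Corollary~\ref{c:sum} still hold, and these classes contribute zero to its left side. So \eqref{dF} remains valid.

Now \eqref{limF} and \eqref{small} show that $\limsup_tF_c(x'_c(t))$ tends to $0$ with $\eta$. Pinsker's inequality and the bound $\|x'_c-y\|_\infty\le2\|Tx'_c-Ty\|$ give
\[
\|x_c-x_c^*\|_\infty\le\eta+K\sqrt{F_c(x'_c)} .
\]
Hence $\|x_c(t)-x^*_c\|_\infty\to0$ for $c\in\mathcal U$. Convergence in total variation follows from Scheff\'e's lemma. \qed

\section{The finite network}\label{s:finite}

We now regard $x$, $u$ and $\Delta$ as functions of the state $q$. An arrival at a class-$c$ node with $n-1$ packets has total rate $\lambda_cx_{c,n-1}$ and raises $T_nx_c$ by $1/N_c$. A start at a class-$c$ node with $n$ packets has total rate $b_c(\omega)x_{c,n}$ and lowers $T_nx_c$ by $1/N_c$. No other tail sum changes in either case.

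\subsection{Averaging the activity process}

For a function $f(q)$ define
\[
\nabla_c^+f=\frac1{N_c}\sum_{i\in c}\big(f(q+e_i)-f(q)\big),\qquad
\nabla_c^-f=\frac1{N_c}\sum_{i\in c:\,q_i>0}\big(f(q-e_i)-f(q)\big),
\]
where $i\in c$ means that node $i$ has class $c$. Let $\DD f$ be the sum over $c$ of both expressions, with each difference replaced by its absolute value. The generator and its averaged version act on such functions by
\[
Lf=\sum_c\big(\lambda_c\nabla_c^+f+b_c(\omega)\nabla_c^-f\big),\qquad
\bar Lf=\sum_c\big(\lambda_c\nabla_c^+f+s_c(u)\nabla_c^-f\big).
\]

Let $\mathcal A_u$ be the generator on $\Omega$ that switches $c$ on at rate $u_cb_c(\omega)$ and off at rate $\mu_c\omega_c$. Let $\Pi_u$ be the matrix whose rows all equal $\pi(\cdot;u)$. The state $0$ is accessible from every state, so $\Pi_u-\mathcal A_u$ is invertible for every $u\in[0,1]^C$. Therefore
\[
h_c(u,\cdot)=(\Pi_u-\mathcal A_u)^{-1}\big(b_c-s_c(u)\big)
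\]
is bounded and Lipschitz in $u$, and it solves $\mathcal A_uh_c=s_c(u)-b_c$.

\begin{lemma}\label{l:avg}
For any functions $a_c(q)$,
\[
\Big|L\Big(\sum_ca_ch_c\Big)-\sum_ca_c\big(s_c(u)-b_c\big)\Big|\le K\sum_c\Big(\frac{|a_c|}N+\DD a_c\Big).
\]
\end{lemma}

\begin{proof}
Split each transition into a change of $\omega$ at fixed $q$, followed by a change of $q$. The first parts contribute $\sum_ca_c\mathcal A_uh_c$. A change from $q$ to $q'$ moves $u$ by at most $K/N$. It therefore moves $a_ch_c$ by at most $K(|a_c(q)|/N+|a_c(q')-a_c(q)|)$. Sum these bounds against the rates.
\end{proof}

\subsection{A drift inequality for all loads}

\begin{proposition}\label{p:drift}
For every load and every $N$ there is a function $\Psi(q,\omega)\ge0$ that changes by at most $K$ in each transition and satisfies
\begin{equation}\label{drift}
L\Psi\le-\kappa\Delta^2+K/N .
\end{equation}
If the load is subcritical, then also $\Psi\le KN\sum_cR(x_c)$.
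\end{proposition}

\begin{proof}
Let $\zeta_c=\xi_c$ if $\xi_c<1$, and $\zeta_c=e^{-1/N}$ otherwise. Let $F_c,g_c,v_c,d_c$ be given by Lemma~\ref{l:env} with $\zeta=\zeta_c$ at the point $x_c$. Put $r_c=\|x_c-y(x_c)\|$ and
\[
a_c=-\frac{v_c}{\mu_c}\log\frac{v_c}{\zeta_c},\qquad
\Psi=\sum_c\frac{N_c}{\mu_c}F_c(x_c)+\sum_ca_ch_c+K .
\]
By Lemma~\ref{l:env}(a), $v_c$ is bounded away from zero and changes by at most $1/N_c$ in a transition. So $|a_c|\le K$ and $\DD a_c\le K/N$, and the additive constant can be chosen to make $\Psi\ge0$. By Lemma~\ref{l:env}(a,b), applied in both directions, $N_cF_c$ changes by at most $2A$ in a transition.

Lemma~\ref{l:env}(b,c) gives
\begin{align*}
L(N_cF_c)&\le\langle g_c,J_c(x_c,b_c)\rangle+\frac{A(\lambda_c+\nu_c)}{2N_c}\\
&\le(\lambda_c-b_cv_c)\log\frac{v_c}{\zeta_c}-\frac{\lambda_c}4d_c^2-\frac{A\lambda_c}2r_c^2+\frac KN .
\end{align*}
Divide by $\mu_c$ and sum over $c$. By Lemma~\ref{l:avg}, adding $L(\sum_ca_ch_c)$ replaces $b_c$ by $s_c(u)$ at a cost of $K/N$. Replacing $\zeta_c$ by $\xi_c$ costs another $K/N$. Corollary~\ref{c:sum} applies with $\varepsilon=0$, by Lemma~\ref{l:prod}, and yields \eqref{drift}. The last assertion follows from \eqref{Fupper}.
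\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}]
The martingale $\Psi(t)-\Psi(0)-\int_0^tL\Psi\,d\tau$ has bounded jumps, and they occur at a bounded rate. It is therefore $o(t)$ almost surely. Since $\Psi\ge0$, the first bound follows from \eqref{drift}.

Next, $LM_c=\lambda_c-u_cb_c$. Lemma~\ref{l:avg} gives
\[
L(M_c-u_ch_c)=\mu_c(\rho_c-\theta_c(u))+O(1/N).
\]
The associated martingale is again $o(t)$, and $|\theta_c(u)-\theta_c(\xi)|\le K\Delta$. The second bound thus follows from the first by Cauchy--Schwarz. For a supercritical load and large $N$, it forces some $M_c(t)$ to tend to infinity almost surely.
\end{proof}

\subsection{Positive recurrence}

For the rest of this section the load is subcritical. Choose $w$ with $z^2<w<1/\max_c\xi_c$, and write $R=\sum_cR(x_c)\ge1$. Inequality \eqref{drift} alone does not give recurrence, because $\Delta$ hardly notices a single long queue. We use $\Psi$ as an exponential weight, to compensate for the periods in which $\Delta$ is large.

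Call a function $f(q)$ \emph{regular} if, with constants independent of $N$,
\[
|f|\le KR,\qquad\DD f\le KR/N,\qquad\DD\nabla_c^-f\le KR/N^2\quad(c\in\CC).
\]
We will use the following regular functions.
\begin{itemize}
\item Constants, and $f=\sum_{n\ge1}\gamma_nT_nx_c$ with $|\gamma_n|\le w^n$. Here $\nabla_c^-f=-N_c^{-1}\sum_n\gamma_nx_{c,n}$. In particular $R$ is regular.
\item $U_c=\sum_{n\ge1}w^nD_{c,n}^2$, where $D_{c,n}=T_nx_c-\xi_c^n$. Here
\[
\nabla_c^-U_c=\sum_{n\ge1}w^nx_{c,n}\big(N_c^{-2}-2D_{c,n}/N_c\big).
\]
\end{itemize}
In both cases a class-$c$ jump between levels $n-1$ and $n$ changes the function by at most $Kw^n/N$, and its $\nabla_c^-$ by at most $Kw^n/N^2$. Such jumps carry the weight $x_{c,n-1}+x_{c,n}$ in $\DD$, which gives the last two conditions. The first condition for $U_c$ follows from $D_{c,n}^2\le T_nx_c+\xi_c^n$.

\begin{lemma}\label{l:mult}
Let $f$ be regular and put $\tilde f=f+\sum_ch_c\nabla_c^-f$. Then
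\begin{equation}\label{tilde}
|\tilde f-f|\le KR/N,\qquad|L\tilde f-\bar Lf|\le KR/N^2 .
\end{equation}
If moreover $f\ge0$, $B>0$ and $\Phi=e^{B\Psi/N}$, then
\begin{equation}\label{mult}
NL(\Phi\tilde f)\le\Phi\big(N\bar Lf-B\kappa\Delta^2f+K_BR/N\big),
\end{equation}
where $\kappa$ is the constant in \eqref{drift} and $K_B$ may depend on $B$.
\end{lemma}

\begin{proof}
Since $|\nabla_c^-f|\le\DD f$, \eqref{tilde} follows from Lemma~\ref{l:avg}.

A transition multiplies $\Phi$ by $1+O_B(1/N)$. Taylor's formula and \eqref{drift} give
\[
|L\Phi|\le K_B\Phi/N,\qquad L\Phi\le\Phi\big(-B\kappa\Delta^2/N+K_B/N^2\big).
\]
Now $L(\Phi\tilde f)-\Phi L\tilde f-\tilde fL\Phi$ is the sum, over all transitions, of the rate times the product of the jumps of $\Phi$ and $\tilde f$. By regularity, the rates times the absolute jumps of $\tilde f$ sum to at most $KR/N$. So this difference is at most $K_B\Phi R/N^2$. Combining these estimates with \eqref{tilde} and $0\le f\le KR$ proves \eqref{mult}.
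\end{proof}

By \eqref{exp} and $1\le N/N_c\le1/p$,
\begin{equation}\label{LR}
N\bar LR\le(-\delta+K_3\Delta^2)R+K .
\end{equation}
We will see in \eqref{LU} that $U_c$ satisfies a similar inequality, with a constant $K_4$ that does not involve $B$. Fix $B$ with $B\kappa\ge\max\{K_3,K_4\}$, and let $V=\Phi\tilde R$. For large $N$ we have $R/2\le\tilde R\le2R$, and \eqref{mult} gives
\[
NLV\le\Phi(-\delta R/2+K).
\]
Where $R\ge4K/\delta$, the right side is at most $-\delta V/8$. Where $R<4K/\delta$, the last assertion of Proposition~\ref{p:drift} shows that $\Phi$, and hence $V$, is bounded uniformly in $N$. Thus
\[
NLV\le-\delta V/8+K\qquad\text{in every state}.
\]

We apply the Foster--Lyapunov criterion \cite{MT} in the following form. Suppose that an irreducible chain with bounded rates admits a function $V\ge0$ with finite sublevel sets and $LV\le-\alpha V+\beta$, where $\alpha>0$. Then the chain is positive recurrent, and $\E V\le\beta/\alpha$ in steady state. Here $V\ge R/2$ has finite sublevel sets. So the network is positive recurrent for $N\ge N_0$, and in steady state
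\begin{equation}\label{mom}
\E[\Phi R]\le K .
\end{equation}

\subsection{Interchange of limits and error bounds}

We now complete the proof of Theorem~\ref{t:main}. All expectations are stationary. Since the rates are bounded, $\E[Lf]=0$ for every integrable $f$. By \eqref{mom} and $\Phi\ge1$, this applies to $\tilde f$ and to $\Phi\tilde f$ for every regular $f$. Taking $f=1$ in \eqref{mult} gives
\begin{equation}\label{EDelta}
\E[\Phi\Delta^2]\le K/N .
\end{equation}

\medskip\noindent{\it Proof of \eqref{var}.}
Fix a class, omit its index where no confusion arises, and put $D_0=0$ and $s^*=s_c(\xi)=\lambda_c/\xi_c$. We have $J_n(x^*,s^*)=0$ and $x_n-x^*_n=D_n-D_{n+1}$. Hence
\begin{align*}
N_c\bar LU={}&2\sum_{n\ge1}w^nD_n\big(\lambda D_{n-1}+s^*D_{n+1}-(\lambda+s^*)D_n\big)\\
&-2\big(s(u)-s^*\big)\sum_{n\ge1}w^nD_nx_n+\frac1{N_c}\sum_{n\ge1}w^n\big(\lambda x_{n-1}+s(u)x_n\big).
\end{align*}
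By Cauchy--Schwarz the first term is at most
\[
2\big(\lambda\sqrt w+s^*/\sqrt w-\lambda-s^*\big)U=-2(\sqrt w-1)\big(s^*/\sqrt w-\lambda\big)U .
\]
The coefficient of $U$ is negative because $\sqrt w\,\xi_c<1$. Substituting $x_n=D_n-D_{n+1}+x_n^*$ shows that the second term is at most $K\Delta(U+\sqrt U)$. The third term is at most $KR/N$. Young's inequality now gives
\begin{equation}\label{LU}
N\bar LU\le(-\delta+K_4\Delta^2)U+K\Delta^2+KR/N .
\end{equation}
Insert this in \eqref{mult} and take expectations. By the choice of $B$, \eqref{mom} and \eqref{EDelta},
\[
\delta\,\E U\le\delta\,\E[\Phi U]\le K\E[\Phi\Delta^2]+K\E[\Phi R]/N\le K/N .
\]
Finally, $z^2<w$ implies $\sum_nz^n|x_n-x_n^*|\le2\sum_nz^n|D_n|\le K\sqrt U$. This proves \eqref{var}.

\medskip\noindent{\it Proof of \eqref{bias}.}
Let $j_{c,n}=\E J_{c,n}(x_c,s_c(u))$. Take $f=\sum_n\gamma_nT_nx_c$ with $\gamma_n=z^n\operatorname{sign}(j_{c,n})$. Then $N_c\E\bar Lf=\sum_nz^n|j_{c,n}|$. Since $\E L\tilde f=0$, \eqref{tilde} and \eqref{mom} give
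\begin{equation}\label{flux}
\sum_{n\ge1}z^n|j_{c,n}|\le K/N .
\end{equation}
Now $\sum_nj_{c,n}=\mu_c(\rho_c-\E\theta_c(u))$, so $\E\theta(u)=\theta(\xi)+O(1/N)$. The Jacobian of $\theta$ at $\xi$ equals $\nabla^2\Lambda(r^*)\operatorname{diag}(1/\xi_c)$, which is invertible. Taylor's formula and \eqref{EDelta} therefore give
\begin{equation}\label{Eu}
\E u=\xi+O(1/N),\qquad\text{and then}\qquad\E s_c(u)=s_c(\xi)+O(1/N).
\end{equation}

Fix the class again. By symmetry, $a_n:=\E x_n-x^*_n$ equals $\PP\{Q_c^{(N)}=n\}-x^*_n$. We have
\[
j_n=\lambda a_{n-1}-s^*a_n-x_n^*\,\E[s(u)-s^*]-\E\big[(s(u)-s^*)(x_n-x_n^*)\big].
\]
Multiply by $z^n$ and sum absolute values. The left side is controlled by \eqref{flux}, and the third term on the right by \eqref{Eu}. The last term is controlled by Cauchy--Schwarz, \eqref{EDelta} and \eqref{var}. We obtain
\[
\sum_{n\ge1}z^n|a_n-\xi_ca_{n-1}|\le K/N .
\]
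Also $|a_0|\le K/N$ by \eqref{Eu}, and $\sum_nz^n|a_n|$ is finite by \eqref{mom}. Hence $(1-z\xi_c)\sum_nz^n|a_n|\le K/N$, which is \eqref{bias}. \qed

\subsection{Performance measures}

\begin{proof}[Proof of Theorem~\ref{t:perf}]
(i) The stationary law is invariant under permutations within classes. Given the population $x$, the $j$ buffer contents are thus sampled without replacement from their classes. Their conditional law is within $j^2/(pN)$ of $\bigotimes_lx_{c_l}$. Telescoping twice gives
\[
\bigotimes_lx_{c_l}-\bigotimes_lx^*_{c_l}=\sum_lx^*_{c_1}\otimes\dots\otimes(x_{c_l}-x^*_{c_l})\otimes\dots\otimes x^*_{c_j}+\mathcal E,
\]
with $\|\mathcal E\|_1\le j^2\max_c\|x_c-x_c^*\|_1^2$. Take expectations, and use \eqref{bias} for the sum and \eqref{var} for $\mathcal E$.

(ii) We use the distributional form of Little's law, as in \cite{CBLW}. While a packet waits, its buffer is nonempty, so later arrivals at its node do not affect its waiting time $W$. Given $W$, the number of packets that it leaves behind in the buffer is therefore Poisson with mean $\lambda_cW/N_c$. By level crossing and PASTA, this number has the law of $Q=Q_c^{(N)}$. Consequently
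\[
\E\big[(\lambda_cW_c^{(N)}/N_c)^j\big]=\E[Q(Q-1)\cdots(Q-j+1)]=j!\Big(\frac{\xi_c}{1-\xi_c}\Big)^j+O(1/N),
\]
where the last step is \eqref{bias}. The scaled sojourn time adds an independent exponential variable with mean $\rho_c/N_c$, which changes each moment by $O(1/N)$. Convergence in law follows because the exponential distribution is determined by its moments.
\end{proof}

\section{Conclusion}\label{s:concl}

On every interference graph, the fixed point of \cite{CBLW} describes the steady state of large networks whenever it exists, with a bias of order $1/N$. The convex program that defines $\xi$ also governs the behavior in overload.

Two questions remain open. At a critical load, Theorems~\ref{t:ode} and~\ref{t:all} apply, but they do not decide whether the finite network is recurrent. In addition, our $N_0$ and $K$ depend on the load. Estimates that remain uniform as the load approaches the boundary would be needed for a heavy-traffic theory.

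\appendix
\section{Proof of Proposition~\ref{p:sharp}}

(i) For one class, $\xi=\lambda/(\nu(1-\rho))$. The pseudo-conservation law in \cite[Section 5.2]{CBLW} then reads
\[
(1-\xi)\,\E W^{(N)}=\frac{\rho/\mu+N/\nu}{1-\rho}.
\]
Multiply by $\lambda/N$ and apply Little's law.

\medskip\noindent
(ii) Label the middle class $0$ and the outer classes $1$ and $2$. Take $\mu_c=1$ for all $c$, and
\[
\lambda_0=0.49,\qquad\lambda_1=\lambda_2=\tfrac12,\qquad\nu_0=2500,\qquad\nu_1=\nu_2=10^4m .
\]
If $(\sigma_cu_c)_c=(2499,50,50)$, then $Z(u)=2499+51^2=5100$ and $\theta(u)=(0.49,\frac12,\frac12)$. All three $u_c$ are less than $1$, so the load is subcritical.

Suppose that the network with $m$ nodes per class has a stationary law. By level crossing for $M_c$, class-$c$ transmissions start at mean rate $\lambda_c$. Hence $\PP\{\omega_c=1\}=\lambda_c$. Classes $0$ and $2$ exclude each other, so
\begin{equation}\label{slack}
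\PP\{\omega_0=\omega_2=0\}=1/100 .
\end{equation}
Consider the following sets of states:
\begin{align*}
\Sigma_1&=\{\omega_0=1,\ M_2=0\},&\Sigma_2&=\Sigma_1\cap\{M_1>0\},\\
\Sigma_3&=\{\omega=0,\ M_1>0,\ M_2=0\},&\Sigma_4&=\{\omega_1=1,\ \omega_2=0,\ M_2=0\}.
\end{align*}
Each of $\Sigma_1,\Sigma_2,\Sigma_4$ is left at rate exactly $3/2$, through the end of the current transmission or a class-$2$ arrival. We balance the stationary flows into and out of each set.

In the states $\{\omega=0,M_2>0\}$, class $2$ starts at rate at least $10^4$. These states thus have probability at most $1/20000$, and class-$0$ starts from them have mean rate at most $1/8$. All other class-$0$ starts enter $\Sigma_1$. So the flow into $\Sigma_1$ is at least $0.49-1/8>1/4$, and $\PP(\Sigma_1)\ge1/6$.

Class-$1$ arrivals lead from $\Sigma_1\setminus\Sigma_2$ into $\Sigma_2$. This gives $\frac32\PP(\Sigma_2)\ge\frac12(\PP(\Sigma_1)-\PP(\Sigma_2))$, so $\PP(\Sigma_2)\ge1/24$. Completed transmissions lead from $\Sigma_2$ into $\Sigma_3$, so the flow into $\Sigma_3$ is at least $1/24$.

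From $\Sigma_3$, a class-$1$ start has rate at least $10^4$ and leads to $\Sigma_4$. All other exits from $\Sigma_3$ have total rate at most $2500.5$. So the flow into $\Sigma_4$ is at least $1/48$, and $\PP(\Sigma_4)\ge1/72$. Since $\Sigma_4\subset\{\omega_0=\omega_2=0\}$, this contradicts \eqref{slack}. \qed

\end{document}
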